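\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Floc}{\mathcal F_{\mathrm{loc}}}
\newcommand{\Fb}{\mathcal F_{\mathrm b}}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\cc}{\mathfrak c}
\newcommand{\diam}{\operatorname{diam}}

\title{Covering Poincar\'e Inequalities\\ and a Carath\'eodory
Description of $p$-Energy Measures}
\author{Claude}
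\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a strongly local $p$-energy form, $1<p<\infty$, on a complete
doubling space, satisfying a Poincar\'e inequality and a capacity upper
bound. We prove that the normalized oscillation of a function on a ball
is controlled by the sum of its normalized oscillations over any
covering by smaller balls. The radii may be unrelated and the overlap is
unrestricted. Coverings with a single radius give the macroscopic
Poincar\'e inequality of Baudoin, Pinamonti and Yang, and an example
shows that the covering inequality is strictly stronger. We deduce that
energy measures are comparable to Carath\'eodory measures built from
oscillations, and that a reverse Poincar\'e inequality holds at all small
scales around energy-almost every point. We also obtain a
$\Gamma$-liminf bound for Brezis--Van Schaftingen--Yung functionals.
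\end{abstract}

\tableofcontents

\section{Introduction}

A function cannot oscillate on a ball of a Poincar\'e space without
oscillating on many smaller balls. Hyt\"onen and Korte
\cite[Theorem~3.4]{HK} made this quantitative for mean oscillations and
the scale $r^p$. Baudoin, Pinamonti and Yang \cite[Theorem~2.2]{BPY}
then treated $p$-energy forms with a general scale function $\Psi$, a
setting that includes fractals with singular energy measures. From
volume doubling, a Poincar\'e inequality and a capacity upper bound they
obtained the macroscopic Poincar\'e inequality
\begin{equation}\label{eq:mPI}
 M_f(x,s)\le C_M\fint_{B(x,A_Ms)}M_f(y,r)\,dm(y),\qquad 0<r<s,
\end{equation}
where $M_f(x,r)=\Psi(r)^{-1}\fint_{B(x,r)}|f-f_{B(x,r)}|^p\,dm$.
Both results use the same radius $r$ at every point. Stopping-time and
differentiation arguments, however, produce radii that vary irregularly
with the point. It is natural to ask whether the inequality survives
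such a choice.

Our main result shows that it does, with no additional hypothesis. For
a ball $B$ of radius $r_B$ and $1\le q\le p$, put
\[
 \Theta_q(f,B):=\frac{m(B)}{\Psi(r_B)}
 \left(\fint_B|f-f_B|^q\,dm\right)^{p/q}.
\]
Theorem~\ref{thm:main} provides $A\ge1$ such that, for each $\kappa>1$,
\[
 \Theta_q(f,B)\le C_\kappa\sum_i\Theta_q(f,\kappa B_i)
 \qquad\text{whenever}\quad AB\subset\bigcup_iB_i,\quad r_{B_i}\le r_B.
\]
With equal radii, the case $q=p$ gives \eqref{eq:mPI} and the case $q=1$
gives an inequality of the Hyt\"onen--Korte form. The general case is not
a formal consequence of \eqref{eq:mPI}: there is a doubling measure on
the line for which \eqref{eq:mPI} holds and the covering inequality
fails (Proposition~\ref{prop:example}). To our knowledge, the inequality
for arbitrary coverings has not appeared before, even on doubling
Poincar\'e spaces with $\Psi(r)=r^p$.

As in \cite{HK,BPY}, we approximate $f$ by a function of controlled
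energy. The approximation is now assembled one scale at a time, and the
number of scales is unbounded. Two functions can be joined by the
Whitney blending of Eriksson-Bique \cite[Lemma~1.6]{EB}, but this
multiplies the energy by a constant, which we cannot afford at every
scale. The key step is Proposition~\ref{prop:replace}, in which the old
energy appears with coefficient exactly one. The remaining errors are
additive and form a geometric series.

The first application concerns energy measures. Applying
Carath\'eodory's construction to the gauge $\Theta_q(f,2B)$ gives a
measure $\HH^q_f$ that depends only on $f$, the metric, the measure and
$\Psi$. Theorem~\ref{thm:measure} shows that $\HH^q_f$ is finite exactly
when $f$ has finite energy, and that it is then comparable to the energy
measure on every Borel set. It follows that the Poincar\'e inequality
can be reversed at all small radii around energy-almost every point.
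This is an analogue, for possibly singular energy measures, of Cheeger's
theorem that the lower pointwise Lipschitz constant determines the
minimal upper gradient \cite{Ch}. We also obtain a pointwise criterion
for finite energy in the spirit of the Euclidean results of
Balogh--Cs\"ornyei \cite{BC} and Lahti \cite{La}.

The second application concerns the weak-type formula of
Brezis--Van Schaftingen--Yung \cite{BVY}. In \cite[Theorem~2.6]{BPY} the
energy domain is characterized by the upper limit of a level-set
functional. Whether the lower limit suffices in $\mathbb R^n$ was asked
in \cite{BSVY}. For positive parameters this was settled by
Gobbino--Picenni \cite{GP}. Dai--Hyt\"onen--Yang--Yuan--Zhao \cite{DHYYZ}
recently treated complete doubling Poincar\'e spaces by means of
rectifiable curves. Theorem~\ref{thm:weak} gives the lower-limit bound,
in $\Gamma$-liminf form, at general scales $\Psi$ and without curves.
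The paper \cite{DHYYZ} also covers $p=1$ and a range of negative
parameters, which we do not consider.

\medskip
The hypotheses and results are stated in Section~\ref{sec:framework}.
Section~\ref{sec:covering} proves the covering inequality and compares it
with \eqref{eq:mPI}. Sections~\ref{sec:measure} and~\ref{sec:weak}
contain the two applications.

\section{Framework and main results}\label{sec:framework}

\subsection{The space and the oscillations}

Let $1<p<\infty$. Let $(X,d)$ be a complete metric space with more than
one point, and let $m$ be a Radon measure such that $V(x,r):=m(B(x,r))$
satisfies
\[
 0<V(x,2r)\le C_DV(x,r)<\infty,\qquad x\in X,\ r>0.
\]
Then closed bounded sets are compact. Balls are open and come with a
center and a radius, $aB$ is the concentric dilate of $B$, and
$d(x,\varnothing)=\infty$. We freely use the packing bound for separated
sets, the Vitali covering lemmas, Lebesgue differentiation and the
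maximal theorem; see \cite{He}. The scale function $\Psi$ is a
homeomorphism of $[0,\infty)$ with $\Psi(2r)\le C_\Psi\Psi(r)$.

For $1\le q\le p$, write $f_B=\fint_Bf\,dm$ and
\[
 \cc(B)=\frac{m(B)}{\Psi(r_B)},\qquad
 \omega_q(f,B)=\Bigl(\fint_B|f-f_B|^q\,dm\Bigr)^{1/q},\qquad
 \Theta_q(f,B)=\cc(B)\,\omega_q(f,B)^p.
\]
Thus $\Theta_1\le\Theta_q\le\Theta_p$. Since
$\omega_q(f,B)\le2(\fint_B|f-c|^q\,dm)^{1/q}$ for every constant $c$,
\begin{equation}\label{eq:contract}
 \Theta_q(T\circ f,B)\le2^p\Theta_q(f,B)
 \qquad\text{for every $1$-Lipschitz $T$.}
\end{equation}
If $B'\subset B$ and $r_B/a\le r_{B'}\le r_B$, doubling gives
\begin{equation}\label{eq:subball}
 |f_{B'}-f_B|\le C_a\omega_1(f,B),\qquad
 \Theta_q(f,B')\le C_a\Theta_q(f,B).
\end{equation}

\subsection{Assumptions on the energy}

\begin{assumption}\label{ass}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\F$ is a subspace of $L^p(X;m)$, $\E^{1/p}$ is a
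seminorm on $\F$, and $\F$ is a reflexive Banach space under
$\|f\|_\F=(\|f\|_p^p+\E(f))^{1/p}$.
\item\label{A2} If $f\in\F$ and $T$ is $1$-Lipschitz with $T(0)=0$, then
$T\circ f\in\F$ and $\E(T\circ f)\le\E(f)$.
\item\label{A3} Each $f\in\F$ has a Borel measure $\Gamma(f)$ of total
mass $\E(f)$. For each Borel set $E$, $\Gamma(\cdot)(E)^{1/p}$ is a
seminorm. If $f$ is a.e.\ constant on an open set $U$, then
$\Gamma(f)(U)=0$.
\item\label{A4} There are $C_P$ and $A_P\ge1$ such that
$\Theta_p(f,B)\le C_P\Gamma(f)(A_PB)$ for all $f\in\F$ and all balls $B$.
\item\label{A5} There are $C_c$ and $A_c>1$ such that every ball $B$ with
$r_B<\diam X$ has a cutoff $\eta\in\F$ with
$\mathbf1_B\le\eta\le\mathbf1_{A_cB}$ and $\E(\eta)\le C_c\cc(B)$.
\item\label{A6} $X$ is connected, and
$\Psi(r)/\Psi(R)\le C_L(r/R)^p$ for all finite $0<r\le R\le\diam X$.
\end{enumerate}
\end{assumption}

This assumption holds under the hypotheses of \cite[Theorem~2.2]{BPY},
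namely \cite[Assumption~2.1]{BPY}, volume doubling, $\mathrm{PI}(\Psi)$
and $\mathrm{cap}(\Psi)_\le$. Indeed, \ref{A1}--\ref{A3} are recorded in
\cite[Subsections~2.2 and~3.8, Lemma~3.2]{BPY}. Condition \ref{A4} is
$\mathrm{PI}(\Psi)$, and \ref{A5} follows from $\mathrm{cap}(\Psi)_\le$ by
truncation. Condition \ref{A6} is derived from those hypotheses in
\cite[Proposition~2.4 and Corollary~3.12]{BPY}. Our results therefore
apply to the manifolds, Carnot groups, self-similar fractals, trees and
Laakso-type spaces of \cite[Subsection~2.7]{BPY}.

The constants above are called structural. The letter $C$, and the
constants implicit in $\asymp$, depend only on them unless a subscript
indicates otherwise. Relations between functions in $\F$ are understood
$m$-almost everywhere.

\subsection{Covering inequality}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and put $A=A_P+3$. Let
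$\kappa>1$, $1\le q\le p$ and $f\in L^q_{\mathrm{loc}}(X;m)$. If $B$ is a
ball and $\{B_i\}$ is any family of balls of radii at most $r_B$ that
covers $AB$, then
\begin{equation}\label{eq:main}
 \Theta_q(f,B)\le C_\kappa\sum_i\Theta_q(f,\kappa B_i).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:mPI}
Under the same hypotheses, for $x\in X$ and $0<r<s$,
\[
 \frac{\omega_q(f,B(x,s))^p}{\Psi(s)}\le
 C\fint_{B(x,(A+1)s)}\frac{\omega_q(f,B(y,r))^p}{\Psi(r)}\,dm(y).
\]
For $q=p$ this is \eqref{eq:mPI}.
\end{corollary}

Both \eqref{eq:mPI} and \eqref{eq:main} are conditions on
$(X,d,m,\Psi)$ alone. As such, the second is strictly stronger.

\begin{proposition}\label{prop:example}
Let $\beta>p$, $X=\mathbb R$, $dm=|x|^{\beta-1}dx$ and $\Psi(r)=r^\beta$.
Then \eqref{eq:mPI} holds, whereas \eqref{eq:main} fails for every choice
of $q$, $\kappa$, $A$ and $C_\kappa$.
\end{proposition}

\begin{remark}
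One cannot take $\kappa=1$, even on the Euclidean line. Let
$f=\mathbf1_{(0,\infty)}$ and $B=(-1,1)$. Cover $AB$ by
$(-\varepsilon,2-\varepsilon)$ and by intervals that omit the origin. With
$\kappa=1$, the sum in \eqref{eq:main} tends to zero with $\varepsilon$.
\end{remark}

\subsection{Energy measures}

For $f\in L^p(X;m)$ and $E\subset X$, define
\[
 \HH^q_f(E):=\sup_{\delta>0}\ \inf\Bigl\{\sum_i\Theta_q(f,2B_i):
 E\subset\bigcup_iB_i,\ r_{B_i}\le\delta\Bigr\},
\]
where the coverings are countable. By Carath\'eodory's construction,
$\HH^q_f$ is a Borel regular outer measure.

\begin{theorem}\label{thm:measure}
Suppose that Assumption~\ref{ass} holds. Let $1\le q\le p$ and
$f\in L^p(X;m)$. Then $f\in\F$ if and only if $\HH^q_f(X)<\infty$. In that
case $\Gamma(f)(E)\asymp\HH^q_f(E)$ for every Borel set $E$.
\end{theorem}

\begin{corollary}\label{cor:pointwise}
Suppose that Assumption~\ref{ass} holds.
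\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $f\in\F$. For $\Gamma(f)$-almost every $x$ there is $r_x>0$
such that
\[
 \Gamma(f)(B(x,r))\le C\,\Theta_1(f,B(x,10r))
 \qquad\text{for all }0<r<r_x.
\]
\item Let $f\in L^p(X;m)$ and let $\mu$ be a finite Borel measure.
Suppose that each $x\in X$ admits arbitrarily small radii $r$ with
\begin{equation}\label{eq:density}
 \Theta_1(f,B(x,10r))\le\mu(B(x,r)).
\end{equation}
Then $f\in\F$ and $\Gamma(f)\le C\mu$.
\end{enumerate}
\end{corollary}

\subsection{Weak-type lower bounds}

Fix $\gamma>0$, and let $\phi(x,r)$ be either $r^\gamma$ or
$V(x,r)^\gamma$. For a Borel function $f$ and $\lambda>0$, set
\begin{align*}
 \mathcal L_\lambda(f)&:=\bigl\{(x,y):x\ne y,\
 |f(x)-f(y)|^p>\lambda\Psi(d(x,y))\phi(x,d(x,y))\bigr\},\\
 N_\lambda(f)&:=\lambda\iint_{\mathcal L_\lambda(f)}
 \frac{\phi(x,d(x,y))}{V(x,d(x,y))}\,dm(y)\,dm(x).
\end{align*}

\begin{theorem}\label{thm:weak}
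Suppose that Assumption~\ref{ass} holds. Let $f_n$ be Borel functions
converging a.e.\ to $f\in L^p(X;m)$, and let $\lambda_n\to\infty$. If
$\liminf_nN_{\lambda_n}(f_n)<\infty$, then $f\in\F$ and
\[
 \E(f)\le C_\gamma\liminf_{n\to\infty}N_{\lambda_n}(f_n).
\]
\end{theorem}

For $\phi=V$ one has
$N_\lambda(f)=\lambda(m\otimes m)(\mathcal L_\lambda(f))$. Under the
hypotheses of \cite{BPY}, Theorem~2.6 there gives
$\sup_\lambda N_\lambda(f)\le C\E(f)$ for $f\in\F$. Setting $\E=\infty$
off $\F$, we conclude that
\[
 \E(f)\asymp\liminf_{\lambda\to\infty}N_\lambda(f)
 \asymp\sup_{\lambda>0}N_\lambda(f),\qquad f\in L^p(X;m).
\]
Thus the upper limit in that theorem can be replaced by the lower limit.

\section{The covering inequality}\label{sec:covering}

Assumption~\ref{ass} is in force from now on, except in the proof of
Proposition~\ref{prop:example}.

\subsection{Localization}

For an open set $\Omega$, let $\Floc(\Omega)$ consist of the functions on
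$\Omega$ that agree near each point with a member of $\F$. Let
$\Fb(\Omega)$ be the subspace of bounded functions. By \ref{A3}, two
members of $\F$ that agree on an open set have the same energy measure
there. Hence each $u\in\Floc(\Omega)$ has a well-defined measure
$\Gamma(u)$ on $\Omega$, finite on compact subsets. Constants belong to
$\Fb(\Omega)$ by \ref{A5} and have zero energy measure. By \ref{A2}, $\F$
is a lattice.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(u_n)$ is bounded in $\F$ and converges to $u$ a.e.\ or weakly
in $L^p$, then $u\in\F$ and
$\Gamma(u)(E)\le\liminf_n\Gamma(u_n)(E)$ for every Borel set $E$.
\item If $u\in\Fb(\Omega)$ and $K\subset\Omega$ is compact, there is a
bounded $u^\#\in\F$ with bounded support such that $u^\#=u$ near $K$ and
$|u^\#|\le|u|$ on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), reflexivity shows that $u_n\to u$ weakly in $\F$. The seminorm
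$\Gamma(\cdot)(E)^{1/p}$ is continuous, hence weakly lower
semicontinuous.

In (ii), by treating $u^+$ and $u^-$ separately we may assume
$0\le u\le T$. Cover $K$ by finitely many small balls $Q_j$ such that
$A_cQ_j\subset\Omega$ and $u=u_j$ on $A_cQ_j$, with $0\le u_j\in\F$. If
$\eta_j$ is a cutoff for $Q_j$, take $u^\#=\max_j(u_j\wedge T\eta_j)$.
\end{proof}

\subsection{Partitions of unity with slowly varying radii}

Put $L=7A_c$ and $\theta=(2A_PL)^{-1}$. The next lemma is a Whitney-type
variant of the partitions in \cite{BPY,EB}. Telescoping definitions of
this kind go back to Harvey--Polking \cite{HP}.

\begin{lemma}\label{lem:partition}
Let $\sigma$ be a $\theta$-Lipschitz function on $X$ with
$0<\inf\sigma\le\sup\sigma<\diam X$. There are countably many balls
$Q_j=B(x_j,\sigma(x_j))$ and functions $\psi_j\in\F$ with the following
properties, where $k\sim j$ means $A_cQ_k\cap A_cQ_j\ne\varnothing$.
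\begin{enumerate}[label=\textup{(\roman*)}]
\item The balls $Q_j$ cover $X$ and the balls $\frac14Q_j$ are disjoint.
The balls $A_PLQ_j$ have multiplicity at most $C$, and each bounded set
meets finitely many of them.
\item Each $j$ has at most $C$ neighbors $k\sim j$. They satisfy
$\frac13\le\sigma(x_k)/\sigma(x_j)\le3$ and $Q_k\subset LQ_j$.
\item $0\le\psi_j\le\mathbf1_{A_cQ_j}$ and $\sum_j\psi_j=1$.
\item For any real numbers $a_k$, the function $u=\sum_ka_k\psi_k$ lies in
$\Floc(X)$, and
\[
 \Gamma(u)(Q_j)\le C\cc(Q_j)\max_{k\sim j}|a_k-a_j|^p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(x_j,\sigma(x_j)/4)$. Each
$x\in X$ has an index $j$ with
\[
 d(x,x_j)<\tfrac14(\sigma(x)+\sigma(x_j))
 \le\tfrac12\sigma(x_j)+\tfrac\theta4d(x,x_j),
\]
so $x\in Q_j$. On $A_PLQ_j$ we have
$\frac12\sigma(x_j)\le\sigma\le\frac32\sigma(x_j)$. Together with doubling
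and the triangle inequality, this gives (i) and (ii).

Number the balls by positive integers, let $\eta_j$ be a cutoff for
$Q_j$, and put
\[
 \psi_j=\Bigl(1\wedge\sum_{k\le j}\eta_k\Bigr)
       -\Bigl(1\wedge\sum_{k<j}\eta_k\Bigr).
\]
Then (iii) holds. Restricting both sums to $k\sim j$ does not change
$\psi_j$, so \ref{A2}, \ref{A5} and (ii) give $\E(\psi_j)\le C\cc(Q_j)$.
On $Q_j$ we have $u=a_j+\sum_{k\sim j}(a_k-a_j)\psi_k$, and (iv) follows
from \ref{A3}.
\end{proof}

For $f\in L^1_{\mathrm{loc}}(X;m)$ and $x\in A_cQ_j$, doubling gives
\begin{equation}\label{eq:Lebesgue}
 |f_{Q_j}-f(x)|\le C\fint_{B(x,L\sigma(x))}|f-f(x)|\,dm.
\end{equation}
When $\sigma$ is a constant $t$, write $P_tf=\sum_jf_{Q_j}\psi_j$. By
\eqref{eq:subball} and the lemma,
\begin{equation}\label{eq:Pt}
 \Gamma(P_tf)(Q_j)\le C\Theta_1(f,LQ_j),\qquad
 |P_tf-f_{LQ_j}|\le C\omega_1(f,LQ_j)\ \text{ on }Q_j.
\end{equation}

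The following criterion is known in related settings; see \cite{FHK,EB}.

\begin{lemma}\label{lem:pair}
Let $f\in L^p(X;m)$, let $a\ge1$, and let $\mu$ be a finite Borel measure
with $\Theta_1(f,B)\le\mu(aB)$ for all balls $B$. Then $f\in\F$ and
$\Gamma(f)\le C_a\mu$.
\end{lemma}

\begin{proof}
For a finite set $J$, put $u_J=\sum_{j\in J}f_{Q_j}\psi_j$. By
Lemma~\ref{lem:partition},
\[
 \|u_J\|_p^p+\Psi(t)\E(u_J)\le C\sum_{j\in J}\int_{Q_j}|f|^p\,dm.
\]
Thus the series defining $P_tf$ converges in $\F$, and
$\|P_tf\|_p\le C\|f\|_p$. For a closed set $F$, \eqref{eq:Pt} and the
packing bound give
\[
 \Gamma(P_tf)(F)\le C_a\,\mu\bigl(\{d(\cdot,F)\le(aL+1)t\}\bigr).
\]
Taking $F=X$ shows that $(P_tf)$ is bounded in $\F$. By
\eqref{eq:Lebesgue}, $P_tf\to f$ a.e.\ as $t\downarrow0$.
Lemma~\ref{lem:local}(i) yields $f\in\F$ and
$\Gamma(f)(F)\le C_a\mu(F)$. Inner regularity extends this to Borel sets.
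\end{proof}

By \eqref{eq:contract} and \ref{A4}, the lemma gives
$\Gamma(|u|)\le C\Gamma(u)$ for $u\in\F$. Consequently,
\begin{equation}\label{eq:lattice}
 \Gamma(u\vee v)+\Gamma(u\wedge v)\le C\bigl(\Gamma(u)+\Gamma(v)\bigr),
 \qquad u,v\in\F.
\end{equation}

\subsection{Replacement without multiplicative loss}

We begin with a version of Eriksson-Bique's Whitney blending \cite{EB} in
a thin annulus. What matters is that the coefficient of the energy does
not depend on the width of the annulus.

\begin{lemma}\label{lem:blend}
There is a structural exponent $\nu>0$ with the following property. Let
$Q=B(z,t)$ with $t<\diam X$, let $t\le a<b\le3t/2$, and put
$S=B(z,b)\setminus B(z,a)$. Let $w\in\F$ be bounded with bounded support.
Then there is $v\in\F$, lying pointwise between $0$ and $w$, such that
$v=0$ on $B(z,a)$, $v=w$ on a neighborhood of $X\setminus B(z,b)$, and
\[
 \Gamma(v)(S)\le C\Gamma(w)(S)+CY,\qquad
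 Y:=\Bigl(\frac t{b-a}\Bigr)^{\nu}\cc(Q)
 \Bigl(\fint_{2Q}|w|\,dm\Bigr)^p.
\]
\end{lemma}

\begin{proof}
Put $\ell=(b-a)/8$ and $\varrho=(d(\cdot,z)-a)/\ell$, so that
$S=\{0\le\varrho<8\}$. For $0<\varepsilon<1$, apply
Lemma~\ref{lem:partition} with
\[
 \sigma=\theta\ell\max\{\varepsilon,\min\{1,5-\varrho\}\}.
\]
The function $\varrho$ varies by at most $1$ on each ball $A_PLQ_j$. Set
$a_j=0$ if $\varrho(x_j)<3$ and $a_j=w_{Q_j}$ otherwise. The sum
$v_\varepsilon=\sum_ja_j\psi_j$ is finite. It is bounded by
$\|w\|_\infty$, and it is supported in a bounded set independent of
$\varepsilon$. It vanishes on $\{\varrho<2\}$. By \eqref{eq:Lebesgue}, it
converges to $w$ a.e.\ on $\{\varrho>5\}$ as $\varepsilon\downarrow0$.

If all neighbors of $j$ have centers in $\{\varrho<3\}$, then
$\Gamma(v_\varepsilon)(Q_j)=0$. If none has, then
Lemma~\ref{lem:partition}(iv), \eqref{eq:subball} and \ref{A4} give
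\[
 \Gamma(v_\varepsilon)(Q_j)\le C\Theta_1(w,LQ_j)\le C\Gamma(w)(A_PLQ_j).
\]
Each remaining index $j$ has a neighbor centered in $\{\varrho<3\}$, whose
radius is $\theta\ell$. Hence $LQ_j\subset2Q$, and every $Q_k$ with
$k\sim j$ has radius at least $\theta\ell/9$. By doubling of $m$ and
$\Psi$, there are structural $\nu_1,\nu_2$ such that
\[
 \max_{k\sim j}|a_k|\le C(t/\ell)^{\nu_1}\fint_{2Q}|w|\,dm,\qquad
 \sum_j\cc(Q_j)\le C\frac{m(2Q)}{\Psi(\ell)}
 \le C(t/\ell)^{\nu_2}\cc(Q),
\]
where $j$ runs over these remaining indices. Their total contribution is
therefore at most $CY$, with $\nu=p\nu_1+\nu_2$.

Let $S'=\{1\le\varrho\le6\}$. If $Q_j$ meets $S'$, then
$A_PLQ_j\subset S$. Summing over $j$ gives
\[
 \E(v_\varepsilon)\le C\E(w)+CY,\qquad
 \Gamma(v_\varepsilon)(S')\le C\Gamma(w)(S)+CY.
\]
Along a sequence $\varepsilon\downarrow0$, $v_\varepsilon$ converges weakly
in $\F$ to some $v_0$. This limit equals $0$ on $\{\varrho<2\}$ and $w$ on
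$\{\varrho>5\}$. These two open sets cover $S\setminus S'$, so locality
and Lemma~\ref{lem:local}(i) give $\Gamma(v_0)(S)\le C\Gamma(w)(S)+CY$.
By \eqref{eq:lattice}, the function
$v=(v_0^+\wedge w^+)-(v_0^-\wedge w^-)$ has all the required properties.
\end{proof}

We now choose the annulus so that the energy removed from its inside pays
for the blending. The selection is related to Widman's hole filling
\cite{Wi} and to the self-improvement of the cutoff Sobolev inequality
by Andres--Barlow \cite{AB}.

\begin{proposition}\label{prop:replace}
Let $\Omega$ be open, let $g,u\in\Fb(\Omega)$, and let $Q=B(z,t)$ satisfy
$t<\diam X$ and $2Q\subset\Omega$. There is $h\in\Fb(\Omega)$, lying
pointwise between $g$ and $u$, such that $h=u$ on $Q$, $h=g$ off $2Q$, and
\[
 \Gamma(h)(\Omega)\le\Gamma(g)(\Omega)+CR,\qquad
 R:=\Gamma(u)(2Q)+\cc(Q)\Bigl(\fint_{2Q}|g-u|\,dm\Bigr)^p.
\]
\end{proposition}

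\begin{proof}
Let $w=(g-u)^\#$ be given by Lemma~\ref{lem:local}(ii) for the compact set
$\{d(\cdot,z)\le3t/2\}$. For $n\ge1$ put
\[
 \rho_n=t\Bigl(\frac32-\frac1{2n}\Bigr),\qquad
 e_n=\Gamma(g)(B(z,\rho_n)).
\]
The sequence $(e_n)$ is bounded. Apply Lemma~\ref{lem:blend} with
$a=\rho_n$ and $b=\rho_{n+1}$ to obtain $v_n$, and set $h_n=g+v_n-w$.
Then $h_n=u+v_n$ on $B(z,\rho_{n+1})$, and $h_n=g$ near
$\Omega\setminus B(z,\rho_{n+1})$. Each $h_n$ has the stated pointwise
properties, so we may assume $R<\infty$.

Since $t/(\rho_{n+1}-\rho_n)\le4n^2$, the lemma and \ref{A3} give a
structural $C_1\ge2$ with
\[
 \Gamma(h_n)(B(z,\rho_{n+1}))\le C_1(e_{n+1}-e_n)+C_1n^{2\nu}R.
\]
On this ball $g$ had energy $e_{n+1}$, and outside it the energy measure
is unchanged. Hence
\[
 \Gamma(h_n)(\Omega)\le\Gamma(g)(\Omega)+\Delta_n+C_1n^{2\nu}R,
 \qquad\Delta_n:=(C_1-1)e_{n+1}-C_1e_n.
\]
With $\vartheta=1-1/C_1$, the weighted sum telescopes:
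\[
 \sum_{n\ge1}\vartheta^n\Delta_n
 =C_1\sum_{n\ge1}(\vartheta^{n+1}e_{n+1}-\vartheta^ne_n)
 =-C_1\vartheta e_1\le0.
\]
Therefore some $n$ satisfies
\[
 \Delta_n+C_1n^{2\nu}R\le
 C_1R\,\frac{\sum_{k\ge1}\vartheta^kk^{2\nu}}{\sum_{k\ge1}\vartheta^k}=CR.
\]
Take $h=h_n$.
\end{proof}

\subsection{Approximation adapted to a covering}

Put $\Lambda=L+7$. Fix a nonempty compact set $K$, a number $s>0$, and a
covering of $K$ by balls $B_i$ with radii $r_i\le\min\{s,\diam X\}$. We
first replace this covering by one whose half-balls are disjoint.

\begin{lemma}\label{lem:reduce}
There are a finite set $\XX\subset K$ and balls $D_x=B(x,t_x)$,
$x\in\XX$, covering $K$, such that each $t_x$ is an integer power of $3$,
$\Lambda t_x\le\min\{s,\diam X\}$, the balls $\frac12D_x$ are disjoint, and
\[
 \sum_{x\in\XX}\Theta_q(f,\Lambda D_x)\le
 C_\kappa\sum_i\Theta_q(f,\kappa B_i).
\]
\end{lemma}

\begin{proof}
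Pass to a finite subcovering. For $x\in K$ choose $i(x)$ with
$x\in B_{i(x)}$. Let $t_x$ be the largest power of $3$ with
$\Lambda t_x\le\min\{\kappa-1,1\}r_{i(x)}$. Then
$\Lambda D_x\subset\kappa B_{i(x)}$, and these two balls have comparable
radii. Only finitely many values $t_x$ occur.

Select points successively, each time taking a point of $K$ with largest
$t_x$ among those not covered by the balls already selected. Distinct
selected points satisfy $d(x,y)\ge\max\{t_x,t_y\}$. Hence the process
stops, and the half-balls are disjoint. By the packing bound, at most
$C_\kappa$ selected points share an index $i(x)$. Now apply
\eqref{eq:subball}.
\end{proof}

Adjacent balls $D_x$ may still have very different radii. The next
construction passes through their scales in increasing order.

\begin{proposition}\label{prop:approx}
Let $f\in L^\infty(X;m)$, let $U\subset K$ be open, and put
$U'=\{d(\cdot,X\setminus U)>s\}$. There is $g\in\Fb(U')$ such that, for
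$1\le q\le p$,
\begin{align}
 \Gamma(g)(U')&\le C\sum_{x\in\XX}\Theta_1(f,\Lambda D_x),
 \label{eq:g-energy}\\
 \int_{U'}|f-g|^q\,dm&\le C\sum_{x\in\XX}m(D_x)\,
 \omega_q(f,\Lambda D_x)^q.\label{eq:g-error}
\end{align}
\end{proposition}

\begin{proof}
Let $3^{k_0}$ and $3^{k_1}$ be the smallest and largest of the radii
$t_x$. For $k_0\le k\le k_1$ put
\[
 \XX_k=\{x\in\XX:t_x=3^k\},\qquad F_k=\bigcup_{x\in\XX_k}D_x,\qquad
 W_k=\bigcup_{x\in\XX_k}6D_x,\qquad u_k=P_{3^k}f.
\]
If $x\in\XX_k$, at most $C$ of the balls $Q_j$ defining $u_k$ meet $6D_x$,
and they satisfy $LQ_j\subset\Lambda D_x$. By \eqref{eq:Pt} and
\eqref{eq:subball},
\begin{equation}\label{eq:uk}
 \Gamma(u_k)(6D_x)\le C\Theta_1(f,\Lambda D_x),\qquad
 \int_{6D_x}|u_k-f|^q\,dm\le Cm(D_x)\,\omega_q(f,\Lambda D_x)^q.
\end{equation}
Write $E_k=\max_{k_0\le j\le k}|u_j-f|\mathbf1_{W_j}$, with
$E_{k_0-1}=0$. For $k_0\le k\le k_1+1$ define
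\[
 G_k=(X\setminus U)\cup\bigcup_{k\le j\le k_1}F_j,\qquad
 \Omega_k=\{d(\cdot,G_k)>3^k\}.
\]
Then $\Omega_{k_0}=\varnothing$, because $G_{k_0}=X$. Also
$\Omega_{k_1+1}\supset U'$, because $3^{k_1+1}\le s$. Starting with the
empty function, we construct $g_k\in\Fb(\Omega_k)$ satisfying
\begin{equation}\label{eq:invariant}
 |g_k-f|\le E_{k-1}\quad\text{on }\Omega_k.
\end{equation}

\emph{Step 1: from $g_k$ to $g_{k+1}$.} Put $t=3^k$. If $y\in\Omega_{k+1}$
and $d(y,F_k)\ge3t$, then $d(y,G_k)\ge3t$, and hence
\begin{equation}\label{eq:inside}
 B(y,2t)\subset\Omega_k.
\end{equation}
Let $\mathcal Y$ be a maximal $t$-separated subset of the bounded set
\[
 \Sigma=\{y\in\Omega_{k+1}:d(y,F_k)=3t\}.
\]
It is finite, and $B(y,2t)\subset\Omega_k\cap W_k$ for $y\in\mathcal Y$.
Beginning with $g_k$, apply Proposition~\ref{prop:replace} in $\Omega_k$
to the balls $B(y,t)$, $y\in\mathcal Y$, one after another, always with
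$u=u_k$. Call the result $h$.

Each step moves the current function pointwise toward $u_k$. Thus all the
intermediate functions lie between $g_k$ and $u_k$, and equality with
$u_k$ persists once it is attained. In particular, $h=u_k$ on the open set
$O=\bigcup_{y\in\mathcal Y}B(y,t)\supset\Sigma$, and $h=g_k$ off $W_k$.
By \eqref{eq:invariant}, $|g_k-u_k|\le2E_k$ on $\Omega_k\cap W_k$. Since
the balls $B(y,2t)$ have bounded multiplicity, we obtain
\begin{equation}\label{eq:h}
 \Gamma(h)(\Omega_k)\le\Gamma(g_k)(\Omega_k)+C\Gamma(u_k)(W_k)
 +C\sum_{y\in\mathcal Y}\cc(B(y,t))\Bigl(\fint_{B(y,2t)}E_k\,dm\Bigr)^p.
\end{equation}

On $\Omega_{k+1}$, define $g_{k+1}=u_k$ where $d(\cdot,F_k)<3t$, and
$g_{k+1}=h$ elsewhere. This makes sense by \eqref{eq:inside}. Then
$g_{k+1}$ equals $u_k$ and $h$, respectively, on the open sets
\[
 \Omega_{k+1}\cap\bigl(\{d(\cdot,F_k)<3t\}\cup O\bigr)\subset W_k,
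 \qquad \Omega_{k+1}\cap\{d(\cdot,F_k)>3t\}\subset\Omega_k.
\]
These sets cover $\Omega_{k+1}$. Hence $g_{k+1}\in\Fb(\Omega_{k+1})$ and
\begin{equation}\label{eq:glue}
 \Gamma(g_{k+1})(\Omega_{k+1})\le\Gamma(h)(\Omega_k)+\Gamma(u_k)(W_k).
\end{equation}
Off $W_k$ we have $g_{k+1}=g_k$. On $W_k$, the function $g_{k+1}$ equals
$u_k$ or lies between $g_k$ and $u_k$. This proves \eqref{eq:invariant}
for $k+1$.

\emph{Step 2: the cost of one scale.} Write
$\omega_x=\omega_1(f,\Lambda D_x)$. For $x\in\XX$ and $y\in\mathcal Y$,
write $x\prec y$ if $t_x\le t$ and $d(x,y)<8t$. Disjointness of the
half-balls, and \eqref{eq:uk} with $q=1$, give
\[
 \sum_{x\prec y}m(D_x)\le CV(y,t),\qquad
 \int_{B(y,2t)}E_k\,dm\le C\sum_{x\prec y}m(D_x)\,\omega_x.
\]
By H\"older's inequality,
\[
 \cc(B(y,t))\Bigl(\fint_{B(y,2t)}E_k\,dm\Bigr)^p
 \le\frac C{\Psi(t)}\sum_{x\prec y}m(D_x)\,\omega_x^p.
\]
A given $x$ satisfies $x\prec y$ for at most $C$ points $y\in\mathcal Y$.
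Combining \eqref{eq:uk}, \eqref{eq:h} and \eqref{eq:glue}, we find
\begin{equation}\label{eq:increment}
 \Gamma(g_{k+1})(\Omega_{k+1})\le\Gamma(g_k)(\Omega_k)
 +\frac C{\Psi(3^k)}\sum_{x:\,t_x\le3^k}m(D_x)\,\omega_x^p.
\end{equation}

\emph{Step 3: summation.} Let $g$ be the restriction of $g_{k_1+1}$ to
$U'$. By \ref{A6},
\[
 \sum_{k\le k_1:\ 3^k\ge t_x}\frac1{\Psi(3^k)}\le\frac C{\Psi(t_x)}.
\]
Summing \eqref{eq:increment} over $k$ therefore gives \eqref{eq:g-energy}.
Finally, \eqref{eq:invariant} implies
$|f-g|^q\le\sum_k\sum_{x\in\XX_k}|u_k-f|^q\mathbf1_{6D_x}$ on $U'$, and
\eqref{eq:g-error} follows from \eqref{eq:uk}.
\end{proof}

\subsection{Proof of the covering inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=r_B$. If some $r_{B_i}>\diam X$, then $B=\kappa B_i=X$ and
$\Psi(\kappa r_{B_i})\le C_\kappa\Psi(s)$, which gives \eqref{eq:main}.
We may thus assume that all $r_{B_i}\le\diam X$. By \eqref{eq:contract},
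and since the truncations of $f$ converge in $L^q(B)$, we may also assume
that $f$ is bounded.

Apply Lemma~\ref{lem:reduce} and Proposition~\ref{prop:approx} with
$U=(A_P+2)B$ and $K=\overline U\subset AB$. Set
$H=\sum_{x\in\XX}\Theta_q(f,\Lambda D_x)$. Since $U'\supset(A_P+1)B$,
Lemma~\ref{lem:local}(ii) allows us to apply \ref{A4} to $g$. With
\eqref{eq:g-energy}, this gives
\[
 \Theta_q(g,B)\le C_P\Gamma(g)(A_PB)\le CH.
\]
The half-balls $\frac12D_x$ are disjoint and lie in $AB$, so
$\sum_xm(D_x)\le Cm(B)$. By \eqref{eq:g-error}, H\"older's inequality and
$\Lambda t_x\le s$,
\[
 \cc(B)\Bigl(\fint_B|f-g|^q\,dm\Bigr)^{p/q}
 \le\frac C{\Psi(s)}\sum_{x\in\XX}m(D_x)\,\omega_q(f,\Lambda D_x)^p\le CH.
\]
As $\omega_q(f,B)\le\omega_q(g,B)+2(\fint_B|f-g|^q\,dm)^{1/q}$, we obtain
$\Theta_q(f,B)\le CH$. Lemma~\ref{lem:reduce} bounds $H$ by the right-hand
side of \eqref{eq:main}.
\end{proof}

\subsection{Comparison with the macroscopic inequality}

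\begin{proof}[Proof of Corollary~\ref{cor:mPI}]
Let $\{x_i\}$ be a maximal $r/4$-separated subset of $B(x,As)$, and put
$B_i=B(x_i,r/4)$. For $y\in B_i$ we have $2B_i\subset B(y,r)$. Averaging
\eqref{eq:subball} over such $y$ gives
\[
 \Theta_q(f,2B_i)\le\frac C{\Psi(r)}\int_{B_i}\omega_q(f,B(y,r))^p\,dm(y).
\]
The balls $B_i$ have bounded multiplicity and lie in $B(x,(A+1)s)$. Sum
over $i$, apply \eqref{eq:main} with $\kappa=2$, and divide by $V(x,s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Here $V(x,r)\asymp r(|x|+r)^{\beta-1}$, so $m$ is doubling and
$\cc(B(x,r))\asymp(1+|x|/r)^{\beta-1}$. Let $B=B(x,s)$ and $r<s$, and
consider the intervals $I_k=B(kr/4,r/2)$, $k\in\mathbb Z$, that meet $B$.
With $\alpha=(\beta-1)/(p-1)>1$, we have
\[
 \sum_k\cc(I_k)^{-1/(p-1)}\asymp\sum_k(1+|k|)^{-\alpha}
 \le C\cc(B)^{-1/(p-1)}.
\]
For $|x|\le4s$ this holds because the full series converges. For $|x|>4s$
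the sum is at most $C(s/r)(r/|x|)^\alpha\le C(s/|x|)^\alpha$.

By \eqref{eq:subball}, consecutive means $f_{I_k}$ and $f_{I_{k+1}}$
differ by at most $C(\omega_p(f,I_k)+\omega_p(f,I_{k+1}))$. H\"older's
inequality then gives, for any two of the intervals,
\[
 |f_{I_j}-f_{I_l}|^p\le C\cc(B)^{-1}\sum_k\Theta_p(f,I_k).
\]
Fix $l$, integrate $|f-f_{I_l}|^p$ over each $I_j$, and sum. This yields
$\Theta_p(f,B)\le C\sum_k\Theta_p(f,I_k)$. Since $I_k\subset2B$ and
$I_k\subset B(y,r)$ for $y\in I_k$, the averaging in the preceding proof
gives \eqref{eq:mPI}.

Now let $B=(-1,1)$ and $f_n(x)=\operatorname{sgn}(x)(1+n^{-1}\log|x|)^+$.
Cover $AB$ by $B(0,e^{-n}/\kappa)$ and by $O(n)$ intervals
$B(y,|y|/(2\kappa A))$ with $0<|y|\le A$. The first interval contributes
zero to the sum in \eqref{eq:main}. Each of the others contributes
$O(n^{-p})$, because $|f_n'(x)|\le1/(n|x|)$. The sum is thus
$O(n^{1-p})$, whereas
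$\Theta_q(f_n,B)\to\Theta_q(\operatorname{sgn},B)>0$.
\end{proof}

\section{Carath\'eodory description of the energy measures}
\label{sec:measure}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Theorem~\ref{thm:main} gives
$\Theta_1(f,B)\le\Theta_q(f,B)\le C\HH^q_f(AB)$ for every ball $B$. If
$\HH^q_f(X)<\infty$, Lemma~\ref{lem:pair} shows that $f\in\F$ and
$\Gamma(f)\le C\HH^q_f$.

Conversely, let $f\in\F$ and let $F$ be closed. Cover $F$ by the balls
$B_i$ of radius $\delta$ centered at a maximal $\delta$-separated subset
of $F$. By \ref{A4} and the packing bound,
\[
 \sum_i\Theta_q(f,2B_i)\le
 C\Gamma(f)\bigl(\{d(\cdot,F)\le2A_P\delta\}\bigr).
\]
Letting $\delta\downarrow0$ gives $\HH^q_f(F)\le C\Gamma(f)(F)$. In
particular $\HH^q_f$ is finite, hence inner regular, and the bound extends
to all Borel sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointwise}]
Given a finite Borel measure $\mu$, let $Z$ be the set of points at which
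\eqref{eq:density} holds for arbitrarily small radii. Let $O\supset Z$ be
open and let $\delta>0$. The $5$-covering lemma gives countably many
disjoint balls $B(x_i,r_i)\subset O$ satisfying \eqref{eq:density}, with
$5r_i\le\delta$, whose fivefold dilates cover $Z$. Since
$\sum_i\Theta_1(f,B(x_i,10r_i))\le\mu(O)$, we obtain
\[
 \HH^1_f(Z)\le\mu^*(Z):=\inf\{\mu(O):O\supset Z\text{ open}\}.
\]
The same argument applies to every subset of $Z$. When $Z=X$, it gives
$\HH^1_f\le\mu$, and (ii) follows from Theorem~\ref{thm:measure}.

For (i), take $\mu=\varepsilon\Gamma(f)$. Theorem~\ref{thm:measure} and
the Borel regularity of $\HH^1_f$ give
\[
 \Gamma(f)^*(Z)\le C\HH^1_f(Z)\le C\varepsilon\,\Gamma(f)^*(Z).
\]
With $\varepsilon=1/(2C)$, the set $Z$ is therefore $\Gamma(f)$-null. At
every other point, \eqref{eq:density} fails for all small $r$.
\end{proof}

\section{Lower limits of weak-type functionals}\label{sec:weak}

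A single level $\lambda$ selects a stopping radius at each point, and we
apply Theorem~\ref{thm:main} to the resulting covering. Stopping
arguments for these functionals appear in \cite{GP,DHYYZ}, and medians
are used for a related purpose in \cite{DHYYZ}. In this section,
constants may also depend on $\gamma$.

\subsection{Good and bad balls}

Since $X$ is connected, there is a structural $\alpha>0$ such that
\begin{equation}\label{eq:RD}
 V(x,\varepsilon r)\le C\varepsilon^\alpha V(x,r),\qquad
 0<\varepsilon\le1,\quad 0<r\le\diam X;
\end{equation}
see \cite[Corollary~3.8]{BB}. Fix a structural $\eta_0>0$ such that
$m(Q')m(Q'')>4\eta_0m(Q)^2$ whenever $Q',Q''\subset Q$ are balls of radii
at least $r_Q/32$. For $Q=B(x,r)$ write $\phi(Q)=\phi(x,r)$. Given $u$ and
$\lambda$, call $Q$ \emph{good} if
\[
 (m\otimes m)\bigl(\mathcal L_\lambda(u)\cap(Q\times Q)\bigr)
 \le\eta_0m(Q)^2,
\]
and \emph{bad} otherwise. Let $\mu_{\lambda,u}(E)$ be defined like
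$N_\lambda(u)$, with the variable $x$ restricted to $E$.

\begin{lemma}\label{lem:good}
Let $Q$ be a ball with $r_Q\le\diam X$, and let
$\bar u=(-T)\vee(u\wedge T)$, where $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q$ is bad, then $\lambda\phi(Q)m(Q)\le C\mu_{\lambda,u}(Q)$.
\item If $Q$ is good, and $Q',Q''\subset Q$ have radii at least $r_Q/32$,
then any medians of $\bar u$ on $Q'$ and $Q''$ differ by at most
$C\tau(Q)$, where $\tau(Q)^p=\lambda\Psi(r_Q)\phi(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:RD}, for a small structural $\varepsilon$ the pairs in
$Q\times Q$ at distance less than $\varepsilon r_Q$ have measure at most
$\eta_0m(Q)^2/2$. On the other pairs in $Q\times Q$, the kernel $\phi/V$ is
at least $C^{-1}\phi(Q)/m(Q)$. This proves (i).

For (ii), let the medians be $c'>c''$. The product of
$Q'\cap\{\bar u\ge c'\}$ and $Q''\cap\{\bar u\le c''\}$ has measure greater
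than $\eta_0m(Q)^2$. It therefore contains a pair
$(x,y)\notin\mathcal L_\lambda(u)$, and
$c'-c''\le|u(x)-u(y)|\le C\tau(Q)$.
\end{proof}

\subsection{The stopping argument}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\mu_n=\mu_{\lambda_n,f_n}$ and $N=\liminf_n\mu_n(X)$. After passing to
a subsequence, $\mu_n(X)\to N$ and $\mu_n$ converges vaguely to a measure
$\mu$ with $\mu(X)\le N$. By Lemma~\ref{lem:pair}, it suffices to prove
\begin{equation}\label{eq:goal}
 \Theta_1(f,B)\le C\mu((A+2)B)
\end{equation}
for every ball $B$. Fix $B$ and $T>0$, and let a bar denote truncation at
$\pm T$. Let $K$ be the closure of $AB$, and fix a dyadic radius
$R\le\min\{r_B,\diam X\}$. Good and bad will refer to $f_n$ and
$\lambda_n$.

By \eqref{eq:RD}, we can choose dyadic $\varepsilon_n\to0$ with
$\lambda_n\sup_K\phi(\cdot,\varepsilon_n)\to0$. For $x\in K$, let $r_n(x)$ be
the smallest dyadic $r\ge\varepsilon_n$ such that $B(x,r')$ is good for all
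dyadic $r'\in[r,R]$. For each $\delta>0$, the quantity $\phi(Q)m(Q)$ is
bounded below on balls centered in $K$ with radii in $[\delta,R]$. By
Lemma~\ref{lem:good}(i), all these balls are good for large $n$. Hence
$\delta_n:=\sup_Kr_n\to0$, and we may assume $32\delta_n\le R$.

By compactness and the Vitali lemma, there are finitely many disjoint
balls $Q_i=B(x_i,r_i)$, with $x_i\in K$ and $r_i=r_n(x_i)$, such that the
balls $4Q_i$ cover $K$. Order them by nondecreasing radius, and let $c_i$
be a median of $\bar f_n$ on $Q_i$. Define $v_n(y)=c_j$, where $j$ is the
first index with $y\in8Q_j$. Put $v_n(y)=0$ if there is no such index.

Let $y\in8Q_i$, and let $j\le i$ be its first index. Apply
Lemma~\ref{lem:good}(ii) along the dyadic balls $B(x_j,r)$,
$r_j\le r\le r_i$. Then apply it to $B(x_j,r_i)$ and $Q_i$, which lie in
the good ball $32Q_i$. By \ref{A6} and doubling,
\[
 |c_j-c_i|\le C\sum_{r_j\le2^k\le r_i}\tau(B(x_j,2^k))+C\tau(32Q_i)
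 \le C\tau(Q_i).
\]
Thus $\Theta_1(v_n,8Q_i)\le C\lambda_n\phi(Q_i)m(Q_i)$. For each $i$, either
$r_i=\varepsilon_n$ or $\frac12Q_i$ is bad. Theorem~\ref{thm:main} with
$\kappa=2$, Lemma~\ref{lem:good}(i) and disjointness now give
\begin{equation}\label{eq:vn}
 \Theta_1(v_n,B)\le C\mu_n((A+1)B)
 +Cm(B)\,\lambda_n\sup_K\phi(\cdot,\varepsilon_n).
\end{equation}

It remains to identify the limit of $v_n$. A median satisfies
$|c_j-c|\le2\fint_{Q_j}|\bar f_n-c|\,dm$ for every constant $c$. If $y\in B$
has first index $j$, then $Q_j\subset B(y,9r_j)\subset2B$. With $\mathcal M$
the Hardy--Littlewood maximal operator, it follows that
\[
 |v_n(y)-\bar f(y)|\le
 C\sup_{r\le9\delta_n}\fint_{B(y,r)}|\bar f-\bar f(y)|\,dm
 +C\mathcal M\bigl((\bar f_n-\bar f)\mathbf1_{2B}\bigr)(y).
\]
The first term is bounded and tends to zero a.e. The second tends to zero
in $L^2$. Hence $v_n\to\bar f$ in $L^1(B)$. Passing to the limit in
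\eqref{eq:vn} gives \eqref{eq:goal} for $\bar f$. Since $\mu$ does not
depend on $T$, letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
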